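\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MM}{\overline{M}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\plat}{\operatorname{plat}}
\newcommand{\lee}{\leqslant_e}
\newcommand{\les}{\leqslant_s}

\title{Eulerian polynomials, building sets and increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Ma, Yeh and Yeh proved that the multivariate $k$-th order Eulerian polynomials are $e$-positive. We attach such a polynomial to every connected building set. The complete graph gives the original polynomial, and $k=1$ gives the $h$-polynomial of the nestohedron. We prove $e$-positivity for all $k$ and all flag building sets, in particular for all connected graphs. The coefficients count increasing plane trees, and they grow with the building set. By the same method we prove the conjecture of Gonz\'alez D'Le\'on and Wachs that the M\"obius symmetric function of every graph is $e$-positive up to sign.
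\end{abstract}

\maketitle

\section{Introduction}

Let $e_i$ be the $i$-th elementary symmetric function of $x_1,x_2,\ldots$, with $e_0=1$ and $e_i=0$ for $i<0$. A symmetric function is {\it $e$-positive} if it is a nonnegative linear combination of the products $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$. We write $f\lee g$ if $g-f$ is $e$-positive, and $f\les g$ if $g-f$ is Schur-positive. For a homogeneous $f$ of degree $d$ in two variables, the $e$-expansion takes the form
$$f(q,1)=\sum_j\gamma_jq^j(1+q)^{d-2j},$$
so in this case $e$-positivity is $\gamma$-positivity. The classical example is the Eulerian polynomial, treated by Foata and Sch\"utzenberger~\cite{FS}. Their result has been extended in two separate directions.

The first direction adds variables. Put $[n]=\{1,\ldots,n\}$. A {\it $k$-Stirling permutation} of order $n$ is a word $\sigma_1\cdots\sigma_{kn}$ containing $k$ copies of each letter of $[n]$, with no smaller letter between two equal ones. Set $\sigma_0=\sigma_{kn+1}=0$. Let $\asc(\sigma)$ and $\des(\sigma)$ count the ascents and descents, and let $\plat_j(\sigma)$ count the letters whose $j$-th and $(j+1)$-th copies are adjacent. The {\it multivariate $k$-th order Eulerian polynomial} is
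\begin{equation}\label{Cn}
C_n(x_1,\ldots,x_{k+1})=\sum_\sigma x_1^{\plat_1(\sigma)}\cdots x_{k-1}^{\plat_{k-1}(\sigma)}x_k^{\des(\sigma)}x_{k+1}^{\asc(\sigma)}.
\end{equation}
Its symmetry is due to Janson, Kuba and Panholzer~\cite{JKP}. Chen and Fu~\cite{CF} proved its $e$-positivity for $k=2$, and Ma, Ma, Yeh and Yeh obtained the following result, which they stated for $k\geqslant n-2$.

\begin{theorem}[\cite{MMYY}]\label{old}
We have
$$C_n(x_1,\ldots,x_{k+1})=\sum_T\prod_{u\in[n]}e_{k+1-\deg(u)},$$
where $T$ runs over the increasing plane trees on $[n]$ and $\deg(u)$ is the number of children of $u$.
\end{theorem}

This expansion appears again in~\cite{codes}, and refinements by further statistics on Stirling permutations are given in~\cite{codes,codes2}. Equivalent tree enumerators were studied by P\'etr\'eolle and Sokal~\cite{PS}.

The second direction keeps two variables and changes the underlying structure. The Eulerian polynomial is the $h$-polynomial of the permutohedron, which is the nestohedron of the complete graph $K_n$. Postnikov, Reiner and Williams~\cite{PRW} proved $\gamma$-positivity for chordal nestohedra. Volodin~\cite{Vol} proved it for all flag nestohedra, confirming Gal's conjecture~\cite{Gal} for them, and Buchstaber and Volodin~\cite{BV} gave sharp bounds for the $\gamma$-vectors. See Aisbett~\cite{Ais} for an interpretation by flag complexes, and Coron, Ferroni and Li~\cite{CFL} for analogues for matroids.

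The closest earlier work involving both graphs and many variables is that of Gonz\'alez D'Le\'on and Wachs~\cite{GW}. They introduced the M\"obius symmetric function $M_G$ of a graph, proved that it is $e$-positive up to sign when $G$ is chordal, and conjectured that this holds for every graph. For $G=K_n$ their function does not give $C_n$.

We have two aims. The first is to extend Theorem~\ref{old} from $K_n$ to every flag building set. The resulting Theorem~\ref{main} contains both Theorem~\ref{old} and Volodin's theorem, and it shows that the coefficients in Theorem~\ref{old} are the largest in the whole family. The second is to prove the conjecture of Gonz\'alez D'Le\'on and Wachs. Both expansions are sums over the same increasing plane trees, with two different rules for cutting the children of a vertex into runs.

Section~\ref{sec2} collects the tools. Section~\ref{sec3} treats the $k$-th order Eulerian polynomials of building sets. Section~\ref{sec4} treats the M\"obius symmetric function and gives sharp bounds for both families.

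\section{Building sets and ribbon Schur functions}\label{sec2}

A {\it building set} on $[n]$ is a family $\B$ of nonempty subsets that contains all singletons, and contains $A\cup B$ whenever $A,B\in\B$ intersect. It is {\it connected} if $[n]\in\B$. The {\it components} of $S\subseteq[n]$ are the maximal members of $\B$ contained in $S$. They partition $S$, and we write $c(S)$ for their number. The {\it nestohedron} of $\B$ is the Minkowski sum of the coordinate simplices indexed by its members~\cite{Pos}.

We call $\B$ {\it flag} if every member with at least two elements is a disjoint union of two members. This is equivalent to flagness of the nestohedron~\cite{PRW,Vol}. The vertex sets of the connected induced subgraphs of a graph $G$ form a building set $\B(G)$. It is flag, as one sees by splitting off a leaf of a spanning tree. The next fact is standard (cf.~\cite[Section~7]{PRW}).

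\begin{lemma}\label{merge}
Let $\B$ be flag, and let $B\in\B$ be the disjoint union of $J_1,\ldots,J_s\in\B$, where $s\geqslant2$. Then $J_a\cup J_b\in\B$ for some $a\neq b$.
\end{lemma}
\begin{proof}
Among the members of $\B$ that lie in $B$ but in no single $J_a$, choose a minimal one $A$. Write $A=A_1\sqcup A_2$ with $A_1,A_2\in\B$. By minimality $A_1\subseteq J_a$ and $A_2\subseteq J_b$ for some $a\ne b$. Hence $J_a\cup J_b=J_a\cup A\cup J_b\in\B$.
\end{proof}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}$, and let $h_m$ be the complete homogeneous symmetric function. For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $m$, put $\ell(\alpha)=\ell$, and let $S(\alpha)\subseteq[m-1]$ be its set of proper partial sums. Define
$$r_\alpha=\sum x_{c_1}x_{c_2}\cdots x_{c_m},$$
summed over the words of positive integers in which $c_i<c_{i+1}$ exactly when $i\in S(\alpha)$. For the empty composition, $r_\alpha=1$. This is the skew Schur function of a ribbon, so it is symmetric and Schur-positive~\cite[Chapter~7]{EC2}. Directly from the definition, $r_{(m)}=h_m$ and
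\begin{align}
h_a\,r_{(b,\gamma)}&=r_{(a,b,\gamma)}+r_{(a+b,\gamma)}\qquad(a,b\geqslant1),\label{rprod}\\
e_\beta&=\sum_{\alpha:\ S(\alpha)\supseteq[m-1]\setminus S(\beta)}r_\alpha,\label{rsum}
\end{align}
where $\alpha$ and $\beta$ are compositions of $m$. The relation $\sum_{j}(-1)^jh_je_{m-j}=\delta_{m,0}$ gives
\begin{equation}\label{hsum}
e_\beta=\sum_{\alpha:\ S(\alpha)\supseteq S(\beta)}(-1)^{m-\ell(\alpha)}h_\alpha .
\end{equation}

Let $\theta:\Lambda[t]\to\Lambda$ be the $\Lambda$-linear map with $\theta(t^m)=h_m$. We apply it to matrices and polynomials coefficient by coefficient. The first identity below is Gessel's run theorem~\cite{Ges}, and the second is a variant of it.

\begin{lemma}\label{run}
Let $N=I+N_1t+N_2t^2+\cdots$ be a matrix over $\Lambda[t]$, where the $N_i$ are strictly upper triangular matrices over $\Lambda$. Put $N_\alpha=N_{\alpha_1}\cdots N_{\alpha_\ell}$ and
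$$\Phi_0=\sum_\alpha r_\alpha N_\alpha,\qquad \Phi_p=\sum_\alpha r_{(p,\alpha)}N_\alpha\quad(p\geqslant1),$$
summed over all compositions, including the empty one. Then $\theta(N^{-1})\Phi_0=I$, and $\theta(t^pN^{-1})\Phi_0=\Phi_p$ for $p\geqslant1$.
\end{lemma}
\begin{proof}
We have $N^{-1}=\sum_\beta(-1)^{\ell(\beta)}t^{|\beta|}N_\beta$. So for $p\geqslant0$, the coefficient of $N_\alpha$ in the expansion of $\theta(t^pN^{-1})\Phi_0$ is
$$\sum_{i=0}^{\ell}(-1)^ih_{p+\alpha_1+\cdots+\alpha_i}\,r_{(\alpha_{i+1},\ldots,\alpha_\ell)}.$$
For empty $\alpha$ this is $h_p$. Otherwise put $u_i=r_{(p+\alpha_1+\cdots+\alpha_i,\alpha_{i+1},\ldots,\alpha_\ell)}$, with the conventions $u_{\ell+1}=0$, and $u_0=0$ if $p=0$. By~\eqref{rprod} the $i$-th term is $(-1)^i(u_i+u_{i+1})$, so the sum is $u_0$.
\end{proof}

\section{The $k$-th order Eulerian polynomials of a building set}\label{sec3}

\subsection{Preliminary}

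Let $\B$ be a connected building set on $[n]$. In an {\it increasing plane tree}, the children of each vertex are larger than that vertex and are linearly ordered. We write $V_u$ for the set consisting of $u$ and its descendants.

Suppose that the edges of such a tree are coloured by positive integers. Read the children of $u$ from left to right, and cut the list wherever the colour of the edge from $u$ strictly increases. The pieces are the {\it layers} of $u$. Let $L_i$ be the union of the sets $V_w$ over the children $w$ in the $i$-th layer.

\begin{definition}\label{stir}
A {\it Stirling tree} of $\B$ is an edge-coloured increasing plane tree on $[n]$ such that, for every vertex $u$ and each of its layers,
\begin{itemize}
\item[$(i)$] $\{u\}\cup L_1\cup\cdots\cup L_i\in\B$;
\item[$(ii)$] the children $w$ in the $i$-th layer increase from left to right, and their sets $V_w$ are the components of $L_i$.
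\end{itemize}
It is a {\it $k$-Stirling tree} if all colours lie in $[k+1]$.
\end{definition}

Let $d_j(T)$ be the number of edges of colour $j$. For a $k$-Stirling tree, put
$$\asc(T)=n-d_1(T),\quad \plat_j(T)=n-d_{j+1}(T),\quad \des(T)=n-d_{k+1}(T),$$
where $1\leqslant j\leqslant k-1$. We define $C_\B(x_1,\ldots,x_{k+1})$ by formula~\eqref{Cn}, with the sum taken over the $k$-Stirling trees of $\B$.

For $\B=\B(K_n)$ this is exactly $C_n$. Indeed, every layer then consists of one child, so the $k$-Stirling trees are the $(k+1)$-ary increasing trees. Encode the subtree at $u$ by the word $w_1uw_2u\cdots uw_{k+1}$, where $w_j$ encodes the subtree attached with colour $j$ and is empty if there is none. This is the usual bijection with $k$-Stirling permutations~\cite{JKP}. An empty $w_1$ gives an ascent, an empty $w_{k+1}$ gives a descent, and an empty $w_{j+1}$ with $1\leqslant j<k$ gives a plateau counted by $\plat_j$. So all the statistics agree.

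To treat all $k$ at once, put
$$F_\B=\sum_T\prod_{j\geqslant1}x_j^{d_j(T)},$$
summed over all Stirling trees of $\B$, and write $F_G$ for $F_{\B(G)}$. Then
\begin{equation}\label{CF}
C_\B(x_1,\ldots,x_{k+1})=(x_1\cdots x_{k+1})^nF_\B(x_{k+1}^{-1},x_1^{-1},\ldots,x_k^{-1},0,0,\ldots).
\end{equation}

We now describe the trees that give the coefficients. Let $D\subseteq B$ be members of $\B$. An {\it admissible sequence} from $D$ to $B$ is an ordered partition $(B_1,\ldots,B_m)$ of $B\setminus D$ into members of $\B$ such that
$$D_i:=D\cup B_1\cup\cdots\cup B_i\in\B\qquad(0\leqslant i\leqslant m).$$
If $B_j\cup B_i\in\B$ for some $1\leqslant j<i$, let $\rho_i$ be the largest such $j$. Otherwise let
$$\rho_i=-\min\{j\geqslant0: D_j\cup B_i\in\B\}.$$
In both cases $|\rho_i|\leqslant i-1$. The {\it label} of $B_i$ is $(\rho_i,\min B_i)$, and labels are compared lexicographically. The {\it runs} of the sequence are its maximal segments with increasing labels. For a graph, $\rho_i$ is simply the position of the last earlier block adjacent to $B_i$, where $D$ has position $0$.

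\begin{definition}
An increasing plane tree $T$ on $[n]$ is {\it $\B$-admissible} if, for every vertex $u$ with children $u_1,\ldots,u_m$, the sequence $(V_{u_1},\ldots,V_{u_m})$ is admissible from $\{u\}$ to $V_u$. Its {\it type} $\lambda(T)$ is the partition of $n-1$ formed by the lengths of the runs of all these sequences.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\B$ be a connected building set on $[n]$.
\begin{itemize}
\item[$(i)$] If $\B$ is flag, then $F_\B=\sum_Te_{\lambda(T)}$, summed over the $\B$-admissible trees. Hence for all $n,k\geqslant1$,
\begin{equation}\label{mainC}
C_\B(x_1,\ldots,x_{k+1})=\sum_\lambda\gamma(\B;\lambda)\,e_{k+1}^{\,n-\ell(\lambda)}\prod_{i=1}^{\ell(\lambda)}e_{k+1-\lambda_i},
\end{equation}
where $\gamma(\B;\lambda)$ is the number of $\B$-admissible trees of type $\lambda$.
\item[$(ii)$] For every $\B$, the series $F_\B$ is a Schur-positive symmetric function, and it is unchanged when $[n]$ is relabelled. Moreover, $F_\B(q,1,0,\ldots)$ is the $h$-polynomial of the nestohedron of $\B$.
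\item[$(iii)$] If $\B'\supseteq\B$ is a building set on $[n]$, then $F_\B\les F_{\B'}$. If both are flag, then $F_\B\lee F_{\B'}$.
\end{itemize}
\end{theorem}

For $K_n$, every increasing plane tree is admissible and $\rho_i=i-1$. The children of each vertex then form a single run, and~\eqref{mainC} becomes Theorem~\ref{old}. The flag hypothesis in $(i)$ cannot be dropped: if $\B$ consists of $[n]$ and the singletons, then $F_\B=h_{n-1}$, which is not $e$-positive for $n\geqslant3$.

\begin{corollary}
Let $\B$ be a connected flag building set on $[n]$. Then $\gamma(\B;\lambda)\leqslant\gamma(\B(K_n);\lambda)$ for all $\lambda$. The coefficient $\gamma_j$ of the nestohedron of $\B$ is the number of $\B$-admissible trees with $j$ runs of length two and no longer run.
\end{corollary}

In particular, we recover Volodin's theorem together with a tree interpretation.

\begin{example}\label{cycle}
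Let $G$ be the cycle with edges $12,23,34,41$. There are ten admissible trees, which we sort by the sequence at the root.
\begin{itemize}
\item The sequence $(234)$ gives two trees, contributing $e_1^3+e_1e_2$.
\item Each of $(23,4)$, $(4,23)$, $(2,34)$, $(34,2)$ contributes $e_1e_2$.
\item Each of $(2,3,4)$, $(4,3,2)$, $(2,4,3)$ contributes $e_3$.
\item The sequence $(4,2,3)$ has labels $(0,4),(0,2),(2,3)$ and contributes $e_1e_2$.
\end{itemize}
Thus $F_G=e_1^3+6e_1e_2+3e_3$, while $F_{K_4}=e_1^3+8e_1e_2+6e_3$. In two variables, $F_G$ gives the $h$-polynomial $1+9q+9q^2+q^3$ of the cyclohedron.
\end{example}

\subsection{Two key lemmas}

For $B\in\B$, the members of $\B$ contained in $B$ form a connected building set on $B$, which is flag if $\B$ is. Let $F(B)$ be the enumerator of its Stirling trees. We extend any function $f:\B\to\Lambda$ to all subsets by letting $f(S)$ be the product of its values on the components of $S$, with $f(\emptyset)=1$.

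Decomposing a Stirling tree into the layers of its root $v=\min B$ gives
\begin{equation}\label{chain}
F(B)=\sum_{\{v\}=E_0\subsetneq\cdots\subsetneq E_\ell=B}r_{(c(E_1\setminus E_0),\ldots,c(E_\ell\setminus E_{\ell-1}))}\prod_{i=1}^\ell F(E_i\setminus E_{i-1}),
\end{equation}
where the sum is over chains in $\B$. By induction, $F(B)$ is symmetric and Schur-positive.

We work in the commutative algebra over $\Lambda[t]$ generated by $z_1,\ldots,z_n$ with the relations $z_i^2=0$. Put $z^S=\prod_{i\in S}z_i$. For $f:\B\to\Lambda$ and $D\in\B$, define
$$Z=\sum_{S\subseteq[n]}t^{c(S)}f(S)z^S,\qquad y_D=\frac{z^D}{Z}\sum_{S}t^{c(S)}f(S)z^S,$$
where the second sum is over the sets $S\subseteq[n]\setminus D$ for which $D$ is a component of $D\cup S$. Since $Z-1$ is nilpotent and divisible by $t$, both $1/Z$ and $t^{-1}\log Z$ are defined.

Let $N$ be the matrix indexed by $\B$, in an order extending inclusion, with
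$$N(D,E)=t^{c(E\setminus D)}f(E\setminus D)\quad\text{if }D\subseteq E,$$
and $N(D,E)=0$ otherwise. Let $\Phi_p$ be the matrices attached to $N$ by Lemma~\ref{run}. For $f=F$, the entry $\Phi_0(D,B)$ is the sum in~\eqref{chain} taken over chains from $D$ to $B$. For $p\geqslant1$, the entry $\Phi_p(D,B)$ is the same sum with a first part $p$ added to each ribbon.

We claim that, for every $f$,
\begin{equation}\label{yD}
y_D=\sum_{E\in\B}N^{-1}(D,E)z^E.
\end{equation}
Given $S$ disjoint from $D$, let $E$ be the component of $D\cup S$ containing $D$. A member of $\B$ that lies in $S$ and meets $E$ is contained in $E$. So the components of $S$ are those of $E\setminus D$ together with those of $S\setminus E$. Sorting the terms of $z^DZ$ by $E$ now gives $z^DZ=Z\sum_EN(D,E)y_E$, which is equivalent to~\eqref{yD}.

\begin{lemma}\label{key1}
The function $F$ is the unique $f:\B\to\Lambda$ satisfying
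\begin{equation}\label{log}
\theta\left(t^{-1}\log Z\right)=z_1+\cdots+z_n.
\end{equation}
\end{lemma}
\begin{proof}
Let $S\notin\B$ be nonempty, and set $z_i=0$ for $i\notin S$. Then $Z$ becomes a product of at least two factors, each involving only the variables of one component of $S$. So the coefficient of $z^S$ in $\log Z$ is zero for every $f$. For $B\in\B$, the coefficient of $z^B$ on the left of~\eqref{log} is $f(B)$ plus an expression in the values $f(A)$ with $A\subsetneq B$. Hence~\eqref{log} has exactly one solution $f$.

Fix $v\in[n]$. Let $\partial_v$ be the derivation that fixes $z^S$ if $v\in S$ and annihilates it otherwise. Sorting the sets $S\ni v$ by the component containing $v$, we get
$$\partial_v\log Z=\frac{\partial_vZ}{Z}=t\sum_{D\ni v}f(D)y_D.$$
Apply $\partial_v$ to~\eqref{log} and use~\eqref{yD}. For all $E\in\B$ we find
$$\sum_{D\ni v}f(D)\,\theta(N^{-1})(D,E)=\delta_{\{v\},E}.$$
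Multiplying on the right by $\Phi_0$ and using Lemma~\ref{run}, we obtain $f(B)=\Phi_0(\{v\},B)$ for every $B\ni v$. For $v=\min B$ this is the recursion~\eqref{chain}. Therefore $f=F$.
\end{proof}

From now on $f=F$. Individual terms of~\eqref{chain} need not be $e$-positive, and the next lemma groups them into sums that are. Its greedy argument is in the spirit of lexicographic shellability~\cite{BW}.

\begin{lemma}\label{key2}
Let $\B$ be flag, and let $D\subsetneq B$ be members of $\B$. Then
$$\Phi_0(D,B)=\sum e_{\beta}\prod_{i=1}^mF(B_i),\qquad \Phi_1(D,B)=\sum e_{(\beta_1+1,\beta_2,\ldots)}\prod_{i=1}^mF(B_i),$$
where both sums are over the admissible sequences $(B_1,\ldots,B_m)$ from $D$ to $B$, and $\beta$ lists the lengths of the runs from left to right.
\end{lemma}
\begin{proof}
The label of $B_i$ depends only on $D,B_1,\ldots,B_i$, and distinct blocks have distinct labels. We first prove two claims.

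\smallskip
{\it Claim 1. If the labels of $B_{a+1},\ldots,B_b$ decrease, then these sets are the components of $D_b\setminus D_a$.}

Otherwise some component is a union of at least two of them. By Lemma~\ref{merge} there are $a<i<j\leqslant b$ with $B_i\cup B_j\in\B$. Then $\rho_j\geqslant i>\rho_i$, a contradiction.

\smallskip
{\it Claim 2. Let $(B_1,\ldots,B_a)$ be an admissible sequence starting from $D$, and let $D_a\subsetneq E\in\B$. Then the components of $E\setminus D_a$ can be appended in exactly one order that keeps the sequence admissible and makes their labels decrease.}

Let $\X$ be the set of these components. No two of them have their union in $\B$. Suppose that some of them have been appended admissibly, up to position $i\geqslant a$. Call an unused $X\in\X$ {\it available at time $i$} if $D_i\cup X\in\B$. We make three observations.
\begin{itemize}
\item[$(a)$] If some member of $\X$ is unused, then some member is available. This is Lemma~\ref{merge}, applied to $D_i$ and the unused members.
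\item[$(b)$] An available $X$ stays available until it is used, and its label does not depend on when it is used. Indeed, $B_j\cup X\in\B$ is possible only for $j\leqslant a$, and the least $j$ with $D_j\cup X\in\B$ is already determined.
\item[$(c)$] If $X$ is available at time $i>a$ but not at time $i-1$, then its label is smaller than that of $B_i$. Indeed, no $j\leqslant a$ satisfies $B_j\cup X\in\B$, since then $D_a\cup X\in\B$. So the first coordinate of the label of $X$ is $-i<\rho_i$.
\end{itemize}
Now always append the available set with the largest label. By $(a)$ this exhausts $\X$, and by $(b)$ and $(c)$ the labels decrease. Any other order postpones an available set with a larger label. By $(b)$ that label appears later, so the labels do not decrease. This proves Claim~2.

\smallskip
Consider the pairs formed by an admissible sequence $(B_1,\ldots,B_m)$ from $D$ to $B$ and a composition $\alpha$ of $m$ such that $S(\alpha)$ contains every ascent position of the labels. Send such a pair to the chain of the sets $D_j$ with $j\in\{0\}\cup S(\alpha)\cup\{m\}$.

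The labels decrease within each part of $\alpha$. By Claim~1, the blocks in a part are the components of the corresponding difference in the chain. So the chain contributes $r_\alpha\prod_iF(B_i)$ to $\Phi_0(D,B)$, and $r_{(1,\alpha)}\prod_iF(B_i)$ to $\Phi_1(D,B)$. By Claim~2, applied to one step of the chain at a time, every chain from $D$ to $B$ comes from exactly one pair.

For a fixed sequence, the set of ascent positions is $[m-1]\setminus S(\beta)$. Hence~\eqref{rsum} gives $\sum_\alpha r_\alpha=e_\beta$ and $\sum_\alpha r_{(1,\alpha)}=e_{(\beta_1+1,\beta_2,\ldots)}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\quad (A) Let $\B$ be flag, and let $B\in\B$ have at least two elements. By~\eqref{chain} and Lemma~\ref{key2},
$$F(B)=\sum e_\beta\prod_iF(B_i),$$
summed over the admissible sequences from $\{\min B\}$ to $B$. An admissible tree on $B$ consists of such a sequence and an admissible tree on each $B_i$. Induction on $|B|$ gives $F_\B=\sum_Te_{\lambda(T)}$. In $k+1$ variables we have $e_j(x_1^{-1},\ldots,x_{k+1}^{-1})=e_{k+1-j}/e_{k+1}$, so~\eqref{mainC} follows from~\eqref{CF}. This proves $(i)$.

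\medskip
\quad (B) Schur-positivity follows from~\eqref{chain}. Equation~\eqref{log} does not involve the order on $[n]$, so $F_\B$ is invariant under relabelling.

Now specialize $(x_1,x_2,\ldots)$ to $(q,1,0,\ldots)$. Then $\theta(t^{m-1})=(q^m-1)/(q-1)$, and~\eqref{log} becomes
$$Z|_{t=q}=Z|_{t=1}\prod_{i=1}^n\bigl(1+(q-1)z_i\bigr).$$
Comparing the coefficients of $z^B$ for $B\in\B$, we obtain
$$F(B)=\sum_{S\subsetneq B}(q-1)^{|B|-|S|-1}F(S).$$
By Postnikov~\cite[Theorem~7.11]{Pos}, this recursion and multiplicativity over components characterize the $h$-polynomials of nestohedra. This proves $(ii)$.

\medskip
\quad (C) Suppose first that $\B'=\B\cup\{A\}$ with $A\notin\B$, and let $p\geqslant2$ be the number of components of $A$ in $\B$. We use primes for objects attached to $\B'$. Define $\Delta:\B'\to\Lambda$ by $\Delta(A)=F'(A)$, by $\Delta(D)=F'(D)-F(D)$ for $D\supsetneq A$, and by $\Delta(D)=0$ otherwise.

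A set $S\not\supseteq A$ contributes equally to $Z$ and $Z'$. For $S\supseteq A$, let $D$ be the $\B'$-component of $S$ containing $A$. If $D\neq A$, then $S$ has the same components in $\B$ and $\B'$. If $D=A$, then passing to $\B$ splits $A$ into its $p$ components and leaves the others unchanged. Therefore
$$\frac{Z'-Z}{Z'}=t\sum_D\Delta(D)y'_D-t^pF(A)y'_A.$$
The left side is a multiple of $z^A$, so its square is zero and it equals $\log Z'-\log Z$. Divide by $t$ and apply $\theta$. By Lemma~\ref{key1},
$$\sum_D\Delta(D)\theta(y'_D)=F(A)\,\theta(t^{p-1}y'_A).$$
Substitute~\eqref{yD}, compare the coefficients of the $z^E$, and multiply on the right by $\Phi'_0$. Since $A\neq[n]$, Lemma~\ref{run} yields
\begin{equation}\label{diff}
F_{\B'}-F_\B=F(A)\,\Phi'_{p-1}(A,[n]).
\end{equation}
The right side is Schur-positive. If $\B$ and $\B'$ are flag, then $p=2$, and it is $e$-positive by Lemma~\ref{key2} and part $(i)$.

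It remains to pass from $\B$ to an arbitrary $\B'\supsetneq\B$ by adding one set at a time. If $A$ is a maximal member of $\B'\setminus\B$, then $\B\cup\{A\}$ is a building set. Repeating this step gives $F_\B\les F_{\B'}$.

In the flag case we need flag intermediate steps, whose existence is due to Volodin~\cite{Vol}. Here is a short proof. A minimal member of $\B'\setminus\B$ is a disjoint union of two members of $\B$. Among all members of $\B'\setminus\B$ with this property, choose a maximal one $A=I\sqcup J$. Let $X\in\B$ meet $A$. If $X$ meets both $I$ and $J$, then $X\cup A\in\B$. If $X$ meets only $I$, say, then $X\cup A=(X\cup I)\sqcup J$ lies in $\B'$, so by maximality it lies in $\B$ or equals $A$. Thus $\B\cup\{A\}$ is a flag building set. Repeating this step proves $(iii)$.\qed

\section{The M\"obius symmetric function of a graph}\label{sec4}

\subsection{Preliminary}

Let $G$ be a connected graph on $[n]$. For $S\subseteq[n]$, let $\Pi(S)$ be the set of partitions of $S$ into members of $\B(G)$.

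An element of the {\it multiweighted bond poset} of $G$ is a partition in $\Pi([n])$ in which each block $B$ carries a monomial of degree $|B|-1$ in $x_1,x_2,\ldots$. One moves up by merging blocks, and the monomial of a merged block must be a multiple of the product of the monomials of its parts. The {\it M\"obius symmetric function} of Gonz\'alez D'Le\'on and Wachs~\cite{GW} is
$$M_G=\sum_w\mu(\hat0,[n]^w)\,w,$$
where $[n]^w$ is the single block $[n]$ carrying the monomial $w$. For a disconnected graph, $M_G$ is the product over the components. The case $G=K_n$ goes back to~\cite{GD}.

Put $\MM_G=(-1)^{n-1}M_G$, and write $\MM(B)$ for the same function of the subgraph induced on $B\in\B(G)$. We shall use only the recurrence
\begin{equation}\label{Mrec}
\sum_{\pi\in\Pi(B)}(-1)^{|\pi|-1}h_{|\pi|-1}\prod_{A\in\pi}\MM(A)=\delta_{|B|,1}
\end{equation}
(see~\cite[Section~5]{GW}). To obtain it, multiply the defining relation of $\mu$ on $[\hat0,B^w]$ by $w$ and sum over $w$. Lower intervals factor over the blocks, and the monomials that can be gained by merging all blocks of $\pi$ sum to $h_{|\pi|-1}$.

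For an admissible sequence $(B_1,\ldots,B_m)$ of $\B(G)$, let $\varphi_i$ be the least $j\geqslant0$ such that $B_i$ is adjacent to $D_j$. So $\varphi_i$ records the first earlier neighbour, whereas $\rho_i$ records the last. Let $\lambda^*(T)$ be the type of an admissible tree when runs are formed with the labels $(\varphi_i,\min B_i)$.

\subsection{Main results}

Let $P_n$ and $St_n$ be the path and the star on $n$ vertices.

\begin{theorem}\label{main2}
Let $G$ be a connected graph on $[n]$.
\begin{itemize}
\item[$(i)$] We have $(-1)^{n-1}M_G=\sum_Te_{\lambda^*(T)}$, summed over the $\B(G)$-admissible trees.
\item[$(ii)$] If $H$ is a connected spanning subgraph of $G$, then $\MM_H\lee\MM_G$.
\item[$(iii)$] If $G$ is a tree, then $\MM_G=F_G$ and $F_{P_n}\lee F_G\lee F_{St_n}$.
\end{itemize}
\end{theorem}

By multiplicativity, part $(i)$ extends~\cite[Theorem~1.3]{GW} from chordal graphs to all graphs, as conjectured there. For the four-cycle, which is not chordal, the ten trees of Example~\ref{cycle} give $\MM_G=3e_1^3+6e_1e_2+e_3$.

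Applying Theorems~\ref{main}$(iii)$ and~\ref{main2} to a spanning tree of $G$ and to $K_n$, we obtain the following sharp bounds.

\begin{corollary}\label{bounds}
For every connected graph $G$ on $[n]$,
$$F_{P_n}\lee F_G\lee F_{K_n}\quad\text{and}\quad \MM_{P_n}\lee\MM_G\lee\MM_{K_n}.$$
\end{corollary}

In two variables, the bounds for $F_G$ in Theorem~\ref{main2}$(iii)$ and Corollary~\ref{bounds} are those of Buchstaber and Volodin~\cite{BV}. In two variables the equality $\MM_G=F_G$ for trees is~\cite[Conjecture~1.1]{GW}, of which a proof was announced earlier by Avila Ramirez, Carrillo and Gonz\'alez D'Le\'on~\cite{ACG}. Their paper also contains a recurrence for $h$-polynomials that is closely related to the two-variable case of~\eqref{log}.

\subsection{A key lemma}

Fix a vertex $v$. Let $H$ be either $G$ itself or $G$ with one edge $\{v,w\}$ deleted. For a $\B(G)$-admissible sequence starting from $\{v\}$, let $\varphi_i^H$ be the least $j<i$ such that $B_i$ is adjacent to $D_j$ in $H$. If there is no such $j$, put $\varphi_i^H=i-\frac12$; this can happen only when $H\ne G$ and $w\in B_i$. Note that $\varphi_i^G=\varphi_i$.

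\begin{lemma}\label{key3}
For $v\in B\in\B(G)$, we have
$$\MM(B)=\sum e_\beta\prod_{i=1}^m\MM(B_i),$$
summed over the $\B(G)$-admissible sequences from $\{v\}$ to $B$, where $\beta$ lists the lengths of the increasing runs of the labels $(\varphi_i^H,\min B_i)$.
\end{lemma}
\begin{proof}
For $|B|\geqslant2$, separating the block that contains $v$ in~\eqref{Mrec} gives
$$\MM(B)=\sum_{v\in E\subsetneq B}\MM(E)\sum_{\pi\in\Pi(B\setminus E)}(-1)^{|\pi|-1}h_{|\pi|}\prod_{A\in\pi}\MM(A),$$
where $E\in\B(G)$. Iterating, we obtain
\begin{equation}\label{Mchain}
\MM(B)=\sum_{\{v\}=E_0\subsetneq\cdots\subsetneq E_\ell=B}\ \prod_{i=1}^\ell\ \sum_{\pi_i\in\Pi(E_i\setminus E_{i-1})}(-1)^{|\pi_i|-1}h_{|\pi_i|}\prod_{A\in\pi_i}\MM(A),
\end{equation}
summed over chains in $\B(G)$.

Let $(B_1,\ldots,B_a)$ be admissible, let $D_a\subsetneq E\in\B(G)$, and let $\pi\in\Pi(E\setminus D_a)$. We claim that the blocks of $\pi$ can be appended in exactly one order that keeps the sequence admissible and makes their labels increase.

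Call an unused block {\it ready at time $i$} if it is adjacent to $D_i$ in $H$. Such a block stays ready. Its label has first coordinate at most $i$ and does not depend on when the block is used. A block that is appended at position $i+1$ without being ready contains $w$, and its label has first coordinate $i+\frac12$.

Consequently, an order with increasing labels must take the ready block with the smallest label whenever a ready block exists. If unused blocks remain and none is ready, then, since $E$ is connected in $G$, we have $H\neq G$ and one of them contains $w$. That block is the only admissible choice. So there is at most one such order.

Conversely, this rule uses all the blocks and produces increasing labels. For $i>a$, if $B_{i+1}$ was ready at time $i-1$, then its label exceeds that of $B_i$ by the rule. Otherwise $\varphi_{i+1}^H\geqslant i>\varphi_i^H$. This proves the claim.

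Apply the claim to $\pi_1,\ldots,\pi_\ell$ in turn. The terms of~\eqref{Mchain} correspond bijectively to the pairs formed by an admissible sequence $(B_1,\ldots,B_m)$ and a composition $\alpha$ of $m$ with $S(\alpha)\supseteq S(\beta)$. The term of such a pair is $(-1)^{m-\ell(\alpha)}h_\alpha\prod_i\MM(B_i)$. Summing over $\alpha$ by~\eqref{hsum} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

\quad (A) Take $H=G$ and $v=\min B$ in Lemma~\ref{key3}. Induction on $|B|$ gives $(i)$.

\medskip
\quad (B) It suffices to treat a connected graph $H$ obtained from $G$ by deleting one edge $\{v,w\}$. Expand $\MM_G$ by Lemma~\ref{key3} for the pair $G,H$, and expand $\MM_H$ by the same lemma for the pair $H,H$. Use the vertex $v$ in both cases.

The blocks $B_i$ avoid $v$, so they induce the same subgraphs in $G$ and $H$. Every $\B(H)$-admissible sequence is $\B(G)$-admissible and has the same labels in both expansions. Thus $\MM_G-\MM_H$ is the sum over the remaining sequences, which is $e$-positive by $(i)$. This proves $(ii)$.

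\medskip
\quad (C) Let $G$ be a tree. Exactly one edge joins $B_i$ to $D_{i-1}$, so $\rho_i=\varphi_i$. Hence $\lambda(T)=\lambda^*(T)$ for every admissible $T$, and $F_G=\MM_G$.

For the bounds, put
$$Y_G=\sum_{\pi\in\Pi([n])}(-t)^{|\pi|-1}\prod_{A\in\pi}\MM(A),\qquad \varepsilon_i=\sum_{j=0}^i(-t)^je_{i-j}.$$
Then $\theta(Y_G)=\delta_{n,1}$ by~\eqref{Mrec}. Also $\theta(\varepsilon_i)=\delta_{i,0}$ and $t\varepsilon_i=e_{i+1}-\varepsilon_{i+1}$. The $\varepsilon_i$ form a basis of $\Lambda[t]$ over $\Lambda$, so we may write $Y_G=\sum_{i\geqslant0}a_i(G)\varepsilon_i$. Set $a_{-1}(G)=0$.

Let $n\geqslant2$, and let $w$ be a leaf of $G$ with neighbour $u$. Below, $S$ ranges over the subtrees containing $u$ and $w$, and $G/S$ is the tree obtained by contracting $S$ to a vertex. Put
$$g(S)=\theta(tY_{S-w})=\sum_ia_i(S-w)e_{i+1}.$$
We show by induction on $n$ that
\begin{equation}\label{treeM}
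\MM_G=\sum_Sg(S)\MM_{G/S}.
\end{equation}
Let $R$ be the left side minus the right side. The partitions in which $\{w\}$ is a block contribute $-tY_{G-w}$ to $Y_G$. In each other partition, expand the factor of the block containing $w$ by~\eqref{treeM}. This is valid by induction for a proper block, and it introduces the error $R$ for the block $[n]$. The partitions of $G$ with $S$ inside one block correspond to the partitions of $G/S$, so
$$Y_G=-tY_{G-w}+\sum_Sg(S)Y_{G/S}+R.$$
Applying $\theta$ gives $0=-g(G)+g(G)+R$. So $R=0$, which proves~\eqref{treeM}.

Since $-tY_{G-w}=\sum_ia_i(G-w)\varepsilon_{i+1}-g(G)$, the same identity gives
\begin{equation}\label{treea}
a_i(G)=a_{i-1}(G-w)+\sum_{S\neq G}g(S)\,a_i(G/S).
\end{equation}
For the one-vertex tree, $a_i=\delta_{i,0}$. Hence all $a_i(G)$ and $g(S)$ are $e$-positive by induction.

We finish with the counting argument used in~\cite{BV}. For $2\leqslant s\leqslant n$, the number of subtrees $S$ with $s$ vertices lies between $1$ and $\binom{n-2}{s-2}$. For a path it is $1$, and $G-w$, $S-w$ and $G/S$ are all paths. For a star it is $\binom{n-2}{s-2}$, and these trees are all stars. Induction on $n$ in~\eqref{treea} therefore gives
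$$a_i(P_n)\lee a_i(G)\lee a_i(St_n)\quad\text{for all }i.$$
A second induction, using~\eqref{treeM}, gives $\MM_{P_n}\lee\MM_G\lee\MM_{St_n}$. This proves $(iii)$.\qed

\end{document}
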